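\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarka}[theorem]{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\hfill\rule{2mm}{2mm}\end{remarka}}
\newtheorem{examplea}[theorem]{Example}
\newenvironment{example}{\begin{examplea}\rm}{\hfill\rule{2mm}{2mm}\end{examplea}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\Ex{{\bf E}}
\def\Var{{\bf Var}}

\title{\bf A short proof of the decision tree theorem\\ over product probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A theorem of Hatami says that a function $f:[0,1]^n\to\{0,1\}$ of total
influence $I_f$ agrees, outside a set of measure $\epsilon$, with a decision
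tree of depth $e^{O(I_f/\epsilon^2)}$. Its proof rests on the BKKKL inequality,
whose standard proof makes the function increasing, transfers it to the discrete
cube, and applies hypercontractivity there.

We give a self-contained proof that needs none of these steps. By induction on
$n$ we divide the variance of $f$ among the variables, so that each share is at
most the corresponding influence and the entropy of the shares is $O(I_f)$. The
argument works directly on any product probability space, and gives depth
$e^{25I_f/\epsilon}$.
\end{abstract}

\noindent{\sc AMS Subject Classification:} \quad 06E30, 28A35\newline
{\sc Keywords:} influence, Boolean function, decision tree, entropy.

\section{Introduction}

A Boolean function of small total influence is expected to have a simple
description. On the discrete cube this was made precise by
Friedgut~\cite{Fri98}, who built on the work of Kahn, Kalai and
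Linial~\cite{KKL} to show that such a function is close to a function of few
variables. Dinur and Friedgut conjectured the same for $[0,1]^n$
(see~\cite{Fri04}). Hatami~\cite{Hat09} refuted the conjecture, and proved that
it becomes true if the variables may be chosen adaptively: the function is close
to a shallow decision tree (Theorem~\ref{thm:Hatami} below).

Hatami discretizes the function and then repeatedly queries the most influential
variable. The difficulty is to show that when no influential variable is left,
the function is nearly constant. For this he quotes a form of the inequality of
Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}
(Theorem~\ref{thm:BKKKL} below). The simplest earlier proof of that inequality
known to us (see~\cite{Fri04,Kel11}) has three stages. One shifts the function
until it is increasing. One then replaces each variable by its leading binary
digits, and uses monotonicity to control their influences. Finally one applies
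the KKL theorem, which is in turn derived from hypercontractivity~\cite{KKL} or
from an inequality of logarithmic Sobolev type~\cite{FS07,Ros06,KKKMS}. Keller's
extension of Hatami's theorem to other notions of influence~\cite{Kel11} goes
through the same stages.

In this article we replace all three stages, and the initial discretization, by
an induction on the number of variables. Beyond Fubini's theorem and the triangle
inequality, it uses only elementary bounds on the logarithm.

The closest earlier arguments are those of Falik and Samorodnitsky~\cite{FS07}
and Rossignol~\cite{Ros06} on the discrete cube. We take from them the idea of
dividing the variance among the variables and estimating an entropy; an inductive
version appears in~\cite[Appendix~B]{FS07}, and a related variable-by-variable
estimate for the Fourier entropy in~\cite{Han25}. Their division is given by
martingale differences, and over large alphabets it can have unbounded entropy
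(Example~\ref{ex:pointer}). The new ingredient here is a nonlinear division that
does not have this defect.

\section{Definitions and known facts}

\subsection{Notation}

Fix a probability space $(X,\mu)$ and give $X^n$ the product measure. All
functions are bounded and measurable with respect to the product
$\sigma$-algebra. Those with values in $\{0,1\}$ are called \emph{Boolean}. We
write $z^+=\max(z,0)$, $z^-=\max(-z,0)$, and
$$\phi(z)=z^2\ln(1/z)\qquad (z\ge 0).$$
A logarithm multiplied by a vanishing factor is read as $0$.

For $f:X^n\to\mathbb{R}$ and $t\in X$, let $f_t:X^{n-1}\to\mathbb{R}$ be obtained
by setting the last variable to $t$. The letters $s,t$ denote independent samples
from $\mu$. We use the standard identities
\begin{equation}\label{eq:var}
\Var[f]=\Var_t[\Ex f_t]+\Ex_t\Var[f_t],\qquad
\Var[u]=\tfrac12\,\Ex_{s,t}\,(u(s)-u(t))^2,
\end{equation}
where $u:X\to\mathbb{R}$.

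\subsection{Influences}

\begin{definition}
The influence of the $i$-th variable on $f:X^n\to\{0,1\}$ is
$$I_f(i)=\Pr\Big[\,0<\int f\,d\mu(x_i)<1\,\Big],$$
and the total influence is $I_f=\sum_{i=1}^n I_f(i)$.
\end{definition}

\begin{remark}\label{rem:null}
This is the definition used in~\cite{GJN16}. In~\cite{BKKKL,Hat09} the influence
is the probability that $f$ is nonconstant on a random line in direction $i$.
That probability is at least $I_f(i)$, so an upper bound on it is also an upper
bound on $I_f(i)$. Moreover $I_f(i)$ is unaffected by changing $f$ on a null set.
Hence a Lebesgue measurable function on $[0,1]^n$ may be replaced by a Borel one,
and our conventions lose no generality.
\end{remark}

For Boolean $f$, Fubini's theorem gives
\begin{eqnarray}
\Ex_t\, I_{f_t}(i)&=&I_f(i)\qquad\mbox{for $i<n$},\label{eq:restrict}\\
\Pr[f_s\neq f_t]&\le& I_f(n)\qquad\mbox{for almost every $(s,t)$}.\label{eq:sections}
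\end{eqnarray}
For (\ref{eq:sections}), note that the triples $(y,s,t)$ with
$\int f(y,\cdot)\,d\mu\in\{0,1\}$ and $f(y,s)\ne f(y,t)$ form a null set.

The following form of the BKKKL inequality is due to Friedgut and
Kalai~\cite{FK96}; see~\cite{GJN16} for the passage to arbitrary $X$. We do not
assume it. It is proved in Section~\ref{sec:weights}, with $C=6$.

\begin{known}\label{thm:BKKKL}
There is a universal constant $C$ such that, if $f:X^n\to\{0,1\}$ has all its
influences at most $\tau\in(0,1)$, then $\Var[f]\ln(1/\tau)\le C I_f$.
\end{known}

\subsection{Decision trees}

A \emph{decision tree} evaluates a function at $x\in X^n$ by querying coordinates
of $x$ one at a time. Each query reveals the full value $x_i\in X$. The answers
received so far determine either the next index to be queried, or the output. The
\emph{depth} is the largest number of queries made on any input. The result that
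we reprove is~\cite[Theorem~3.3]{Hat09}.

\begin{known}[Hatami]\label{thm:Hatami}
There is a universal constant $C$ with the following property. If $\epsilon>0$
and $f:[0,1]^n\to\{0,1\}$ has total influence at most $B$, then some decision
tree of depth at most $e^{CB/\epsilon^2}$ computes a Boolean function $g$ with
$\|f-g\|_2^2\le\epsilon$.
\end{known}

\section{Main Results}

\subsection{Functions of one variable}

Given $u:X\to[0,\infty)$, reflect it about its mean, and take the norms of the
positive and negative parts:
$$a(u)=\|(2\Ex u-u)^+\|_2,\qquad b(u)=\|(2\Ex u-u)^-\|_2 .$$
(The reflection is familiar as the inversion about the average
in~\cite{Gro96}.) Thus $b(u)$ measures the peaks of $u$, where $u$ exceeds twice
its mean.

\begin{lemma}\label{lem:one}
Let $u,v:X\to[0,\infty)$.
\begin{itemize}
\item[{\bf (i)}] $a(u)^2+b(u)^2=\|u\|_2^2$ and
$(a(u)-a(v))^2+(b(u)-b(v))^2\le\|u-v\|_2^2$.
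\item[{\bf (ii)}] $b(u)^2\le\Var[u]$.
\item[{\bf (iii)}] If $\delta>0$ and $u\le\Ex u+\delta$ almost everywhere, then
$$\phi(a(u))\le\Ex\,\phi(u)+4\Var[u]+b(u)^2\ln(2\delta).$$
\end{itemize}
\end{lemma}

\begin{proof}
The map $u\mapsto 2\Ex u-u$ is a linear isometry of $L^2$. So (i) follows from
the triangle inequality and the relations $(y^+)^2+(y^-)^2=y^2$ and
$(y^+-z^+)^2+(y^--z^-)^2\le(y-z)^2$ for real $y,z$.

Put $m=\Ex u$ and $r=(u-2m)^+$, so that $b(u)=\|r\|_2$. Since $r\le|u-m|$, we
get (ii).

In (iii) we may assume $m>0$. Write $u^2=r^2+q$. Then $q\ge0$, and
$\Ex q=a(u)^2$ by (i). Almost everywhere on $\{r>0\}$ we have
$u<2(u-m)\le2\delta$, and hence
\begin{equation}\label{eq:peak}
\Ex[r^2\ln u]\le b(u)^2\ln(2\delta).
\end{equation}
The function $q$ equals $u^2$ where $u\le 2m$, and $4m(u-m)$ elsewhere. It is
therefore a $4m$-Lipschitz function of $u$, and $|q-m^2|\le4m|u-m|$. Also
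$a(u)\ge\Ex[2m-u]=m$, so $\ln(u/a(u))\le\ln(u/m)\le(u-m)/m$. It follows that
\begin{equation}\label{eq:flat}
\Ex\Big[q\ln\frac{u}{a(u)}\Big]\le\frac{\Ex[q\,(u-m)]}{m}
=\frac{\Ex[(q-m^2)(u-m)]}{m}\le4\Var[u].
\end{equation}
The left sides of (\ref{eq:peak}) and (\ref{eq:flat}) add up to
$\phi(a(u))-\Ex\,\phi(u)$.
\end{proof}

\subsection{Dividing the variance among the variables\label{sec:weights}}

We attach nonnegative \emph{weights} $w_1(f),\ldots,w_n(f)$ to every
$f:X^n\to\mathbb{R}$, and think of $w_i(f)^2$ as the share of the variance that
belongs to the $i$-th variable. For $n=0$ there is nothing to define. For
$n\ge1$ let
$$u_0(t)=\Ex f_t,\qquad u_i(t)=w_i(f_t)\quad(1\le i<n),$$
and set
\begin{equation}\label{eq:def}
w_i(f)=a(u_i)\quad(1\le i<n),\qquad
w_n(f)^2=\Var[u_0]+\sum_{i=1}^{n-1}b(u_i)^2 .
\end{equation}
In words, the last variable receives the variance that it explains by itself,
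together with the peaks that it causes in the other weights. The recursion
involves only integrals and continuous operations, so the $u_i$ are bounded, and
measurable by Fubini's theorem.

\begin{lemma}\label{lem:lip}
For all $f,g:X^n\to\mathbb{R}$,
$$\sum_{i=1}^n w_i(f)^2=\Var[f]\qquad\mbox{and}\qquad
\sum_{i=1}^n(w_i(f)-w_i(g))^2\le\Var[f-g].$$
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By
Lemma~\ref{lem:one}(i), the induction hypothesis and (\ref{eq:var}),
$$\sum_{i=1}^n w_i(f)^2=\Var[u_0]+\sum_{i=1}^{n-1}\|u_i\|_2^2
=\Var[u_0]+\Ex_t\Var[f_t]=\Var[f].$$
Define $v_i$ from $g$ as $u_i$ was defined from $f$. The triangle inequality gives
$$(w_n(f)-w_n(g))^2\le\Var[u_0-v_0]+\sum_{i=1}^{n-1}(b(u_i)-b(v_i))^2 .$$
Hence, by the same three facts,
\begin{eqnarray*}
\sum_{i=1}^n(w_i(f)-w_i(g))^2&\le&\Var[u_0-v_0]+\sum_{i=1}^{n-1}\|u_i-v_i\|_2^2\\
&\le&\Var[u_0-v_0]+\Ex_t\Var[f_t-g_t]\;=\;\Var[f-g].
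\end{eqnarray*}
\end{proof}

\begin{lemma}\label{lem:entropy}
Every $f:X^n\to\{0,1\}$ satisfies
$$w_i(f)^2\le I_f(i)\quad(1\le i\le n)\qquad\mbox{and}\qquad
\sum_{i=1}^n\phi(w_i(f))\le3I_f .$$
\end{lemma}

\begin{proof}
Again we use induction, starting from $n=0$. Write $w_i=w_i(f)$ and
$\delta=\sqrt{I_f(n)}$. By Lemma~\ref{lem:lip} and (\ref{eq:sections}), almost
every $(s,t)$ satisfies
$$\sum_{i=0}^{n-1}(u_i(s)-u_i(t))^2\le(\Ex[f_s-f_t])^2+\Var[f_s-f_t]
=\Pr[f_s\ne f_t]\le\delta^2 .$$
For $u_0$ there is the better bound
$|u_0(s)-u_0(t)|\le\Pr[f_s\ne f_t]\le\delta^2$. Averaging these inequalities and
using (\ref{eq:var}), we obtain
\begin{equation}\label{eq:three}
u_i\le\Ex u_i+\delta\ \mbox{ a.e.},\qquad
\sum_{i=0}^{n-1}\Var[u_i]\le\frac{\delta^2}{2},\qquad
\Var[u_0]\le\frac{\delta^4}{2}.
\end{equation}

Lemma~\ref{lem:one}(ii) now gives $w_n^2\le\delta^2/2\le I_f(n)$. For $i<n$,
Lemma~\ref{lem:one}(i), the induction hypothesis and (\ref{eq:restrict}) give
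$w_i^2\le\|u_i\|_2^2\le\Ex_t I_{f_t}(i)=I_f(i)$. This is the first assertion.

By (\ref{eq:restrict}) we have $I_f=\Ex_t I_{f_t}+\delta^2$. So the second
assertion follows from the induction hypothesis once we show that
$$\Delta:=\sum_{i=1}^n\phi(w_i)-\sum_{i=1}^{n-1}\Ex\,\phi(u_i)\le3\delta^2 .$$
If $\delta=0$, then $w_n=0$ and $u_i=w_i$ almost everywhere for $1\le i<n$, so
$\Delta=0$. Otherwise, sum Lemma~\ref{lem:one}(iii) over $u_1,\ldots,u_{n-1}$,
and use (\ref{eq:def}) and (\ref{eq:three}):
\begin{eqnarray*}
\Delta&\le&2\delta^2+\big(w_n^2-\Var[u_0]\big)\ln(2\delta)+\phi(w_n)\\
&=&2\delta^2+w_n^2\ln\frac{2\delta}{w_n}+\Var[u_0]\ln\frac1{2\delta}
\;\le\;2\delta^2+\frac{4\delta^2}{5}+\frac{\delta^2}{40}\;\le\;3\delta^2 .
\end{eqnarray*}
In the last line both logarithms were bounded by $\ln z\le z^2/(2e)\le z^2/5$.
\end{proof}

If all the influences of a Boolean function $f$ are at most $\tau\in(0,1)$, then
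Lemmas~\ref{lem:lip} and~\ref{lem:entropy} give
\begin{equation}\label{eq:BKKKL}
\Var[f]\ln\frac1\tau\le\sum_{i=1}^n w_i(f)^2\ln\frac1{w_i(f)^2}\le6I_f ,
\end{equation}
which is Theorem~\ref{thm:BKKKL}. The next example is not needed in the sequel.
It explains why the peaks are handed to the last variable.

\begin{example}\label{ex:pointer}
Suppose that (\ref{eq:def}) is replaced by $w_i(f)=\|u_i\|_2$ and
$w_n(f)^2=\Var[u_0]$. The weights then become the norms of the martingale
differences used in~\cite{FS07,Ros06}. On the uniform two-point space this changes
nothing, because there every $u\ge0$ satisfies $u\le2\Ex u$.

Now take $X=\{1,\ldots,k\}$ uniform with $k$ even, let $n=k+1$, and let $f(x)$ be
the parity of $x_j$, where $j=x_n$. This is essentially the depth-two
counter-example of~\cite{Hat09}, and $I_f\le2$. The martingale rule gives a share
of $1/(4k)$ to each of the first $k$ variables, so that
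$\sum_i\phi(w_i(f))=\frac18\ln(4k)$ is unbounded. The rule (\ref{eq:def}) gives
$w_n(f)=\frac12-\frac1k$, so for large $k$ it assigns nearly all of the variance
to $x_n$.
\end{example}

\subsection{Approximation by decision trees}

We use the same greedy tree as~\cite{Hat09}. The total influence serves as a
potential function, as it does there and in~\cite{BLT19}. The better dependence
on $\epsilon$ comes simply from averaging (\ref{eq:BKKKL}) over the leaves.

\begin{theorem}\label{thm:main}
Let $X$ be any probability space, let $\epsilon>0$, and let $f:X^n\to\{0,1\}$
satisfy $I_f\le B$. Then some decision tree of depth at most $e^{25B/\epsilon}$
computes a Boolean function $g$ with $\|f-g\|_2^2\le\epsilon$.
\end{theorem}

\begin{proof}
If $B=0$, then $f$ is almost everywhere constant by (\ref{eq:BKKKL}). Assume
$B>0$ and put $\tau=e^{-24B/\epsilon}$.

On a random input, query at each step the most influential variable of the
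current restriction of $f$, breaking ties by the least index. These choices are
measurable by Fubini's theorem. Let $F_k$ be the restriction after $k$ queries,
which is a random function of $n-k$ variables. Let $M_k$ be its largest
influence, with $M_n=0$. Given the first $k$ answers, the remaining variables are
independent with law $\mu$. So (\ref{eq:restrict}), applied with the queried
variable in place of the last one, gives
$$\Ex\, I_{F_{k+1}}=\Ex\, I_{F_k}-\Ex\, M_k\qquad(0\le k<n).$$
Hence $\Ex\, I_{F_k}\le B$ for every $k$, and $\sum_k\Ex\, M_k\le B$. Let $d\ge0$
be the least index with $\Ex\, M_d\le\epsilon\tau$. Then
$$d\le\frac{B}{\epsilon\tau}=\frac B\epsilon\,e^{24B/\epsilon}\le e^{25B/\epsilon}.$$

Stop after $d$ queries, and let $g$ output the more likely value of $F_d$ (say
$0$ in case of a tie). If $F_d$ has mean $p$, the conditional probability of
error is $\min(p,1-p)$. This is at most $1/2$, and also at most
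$2p(1-p)=2\Var[F_d]$. Use the first bound when $M_d>\tau$, and the second
together with (\ref{eq:BKKKL}) when $M_d\le\tau$. By Markov's inequality,
$$\|f-g\|_2^2=\Pr[f\ne g]\le\frac12\Pr[M_d>\tau]
+\frac{12\,\Ex\, I_{F_d}}{\ln(1/\tau)}
\le\frac\epsilon2+\frac\epsilon2=\epsilon .$$
\end{proof}

Theorem~\ref{thm:Hatami} is trivial for $\epsilon\ge1$. For $\epsilon<1$ it
follows, with $C=25$, from Theorem~\ref{thm:main} and Remark~\ref{rem:null}.

\begin{thebibliography}{KKK{$^+$}21}

\bibitem[BKK{$^+$}92]{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and
N.~Linial. The influence of variables in product spaces. {\em Israel J. Math.},
77:55--64, 1992.

\bibitem[BLT19]{BLT19} G.~Blanc, J.~Lange, and L.-Y.~Tan. Constructive
derandomization of query algorithms. arXiv:1912.03042, 2019.

\bibitem[FK96]{FK96} E.~Friedgut and G.~Kalai. Every monotone graph property has
a sharp threshold. {\em Proc. Amer. Math. Soc.}, 124:2993--3002, 1996.

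\bibitem[Fri98]{Fri98} E.~Friedgut. Boolean functions with low average
sensitivity depend on few coordinates. {\em Combinatorica}, 18:27--35, 1998.

\bibitem[Fri04]{Fri04} E.~Friedgut. Influences in product spaces: KKL and BKKKL
revisited. {\em Combin. Probab. Comput.}, 13:17--29, 2004.

\bibitem[FS07]{FS07} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric
inequalities and influences. {\em Combin. Probab. Comput.}, 16:693--712, 2007.
arXiv:math/0512636.

\bibitem[GJN16]{GJN16} G.~Grimmett, S.~Janson, and J.~Norris. Influence in
product spaces. {\em Adv. in Appl. Probab.}, 48(A):145--152, 2016.
arXiv:1207.1780.

\bibitem[Gro96]{Gro96} L.~K. Grover. A fast quantum mechanical algorithm for
database search. In {\em Proc. 28th STOC}, pages 212--219, 1996.

\bibitem[Han25]{Han25} X.~Han. A new bound for the Fourier-Entropy-Influence
conjecture. {\em Combinatorica}, 45, 2025. arXiv:2312.08271.

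\bibitem[Hat09]{Hat09} H.~Hatami. Decision trees and influences of variables over
product probability spaces. {\em Combin. Probab. Comput.}, 18:357--369, 2009.
arXiv:math/0612405.

\bibitem[Kel11]{Kel11} N.~Keller. On the influences of variables on Boolean
functions in product spaces. {\em Combin. Probab. Comput.}, 20:83--102, 2011.

\bibitem[KKK{$^+$}21]{KKKMS} E.~Kelman, S.~Khot, G.~Kindler, D.~Minzer, and
M.~Safra. Theorems of KKL, Friedgut, and Talagrand via random restrictions and
log-Sobolev inequality. In {\em Proc. 12th ITCS}, 2021.

\bibitem[KKL88]{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables
on Boolean functions. In {\em Proc. 29th FOCS}, pages 68--80, 1988.

\bibitem[Ros06]{Ros06} R.~Rossignol. Threshold for monotone symmetric properties
through a logarithmic Sobolev inequality. {\em Ann. Probab.}, 34:1707--1725, 2006.

\end{thebibliography}

\end{document}
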